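\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hbb}{\mathbb{H}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Db}{\overline{D}}

\title{Sum Rules and the Area of Stable Minimal Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A closed two-sided stable minimal surface $\Sigma$ in a hyperbolic $3$-manifold has area at least $\pi|\chi(\Sigma)|$, by an inequality of Uhlenbeck. We prove that the constant $\pi$ is not optimal: it can be replaced by $1.001\pi$, for every genus and every ambient manifold. An example in an incomplete manifold shows that it cannot be replaced by $1.03\pi$. The proof computes quartic integrals of the Hopf differential in two ways. Parseval's formula then forces the induced metric to oscillate, and stability converts the oscillation into area. As an application, we improve the Brock--Dunfield lower bound for the harmonic norm in terms of the Thurston norm.
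\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Closed minimal surfaces in hyperbolic $3$-manifolds were described by Uhlenbeck \cite{U} in terms of a conformal structure and a holomorphic quadratic differential. For a two-sided stable surface $\Sigma$ one has
\begin{equation}\label{Classical}
\pi|\chi(\Sigma)|\leqslant \Area(\Sigma)\leqslant 2\pi|\chi(\Sigma)|,
\end{equation}
an estimate due to Uhlenbeck and recorded by Hass \cite{Hass}. The upper bound is attained by totally geodesic surfaces. Brock and Dunfield \cite{BD} used the lower bound to compare the Thurston norm with the harmonic norm on the first cohomology of a closed hyperbolic $3$-manifold. Han \cite{Han} extended their inequalities to cusped manifolds and studied their sharpness.

Equality cannot hold on the left of \eqref{Classical}: it would force the principal curvatures to be $\pm1$ everywhere, whereas the quadratic differential has zeros. This does not say whether the ratio $\Area(\Sigma)/|\chi(\Sigma)|$ can approach $\pi$, for instance when the genus grows, and to our knowledge the question has remained open. In this paper we answer it in the negative. Let
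$$c_*:=\inf\frac{\Area(\Sigma)}{\pi|\chi(\Sigma)|},$$
where $\Sigma$ runs over the closed two-sided stable minimal surfaces immersed in $3$-manifolds of constant curvature $-1$, complete or not. We shall prove (Theorems \ref{Main} and \ref{Example}) that
\begin{equation}\label{Result}
1.001\leqslant c_*<1.03 .
\end{equation}

The main input is that the integral of a product of four automorphic forms can be expanded spectrally after grouping the factors in different ways. This principle underlies the work of Bernstein and Reznikov \cite{BR} on triple products. Kravchuk, Maz\'a\v{c} and Pal \cite{KMP} and Bonifacio \cite{Bon} used it to bound the first eigenvalue of hyperbolic surfaces. The two sum rules we need are theirs, and we include a short proof. What is new here is their combination with the nonlinear Gauss equation and with stability.

\subsection{Some remarks}
\noindent 1) We do not determine $c_*$. The surface giving the upper bound in \eqref{Result} lies in an incomplete manifold, so the best constant for complete manifolds could exceed $1.03$. The lower bound holds in all cases. Its proof uses neither a curvature estimate nor the injectivity radius.

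\medskip
\noindent 2) The constant in the lower bound of Brock and Dunfield improves by the same factor; see Corollary \ref{Norms}.

\medskip
\noindent 3) If the principal curvatures lie in $[-1,1]$, as they do for almost-Fuchsian surfaces, then $1.001$ can be replaced by $13/12$; see Theorem \ref{Small}.

\medskip
\noindent 4) That the modulus of a holomorphic differential stays a definite distance from being constant is also the theme of Hedenmalm's work on zero packing \cite{Hed}, where it gives a gap for the asymptotic variance of Bloch functions.

\section{Geometric Preliminaries}

\subsection{Notations and conventions}

\subsubsection{Surfaces} The letter $\Sigma$ denotes a closed connected surface with a two-sided minimal immersion in a $3$-manifold of constant curvature $-1$. We write $I$ for the induced metric and $\pm\kappa$ for the principal curvatures, with $\kappa\geqslant0$. The curvature of $I$ is $-1-\kappa^2$, so $\chi(\Sigma)<0$. The surface is \emph{stable} if
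\begin{equation}\label{StableI}
\int_\Sigma|\nabla f|_I^2\,dA_I\geqslant\int_\Sigma 2(\kappa^2-1)f^2\,dA_I\qquad\text{for all }f\in C^\infty(\Sigma).
\end{equation}
The lowest eigenfunction of the associated operator is positive, so stability passes to finite covers. Our statements are unchanged by taking such a cover, and we therefore assume that $\Sigma$ is oriented.

\subsubsection{Metrics and measures} Let $h$ be the metric of curvature $-1$ conformal to $I$, and write $I=ah$ with $a>0$. Unless another metric is specified, $\nabla$ and $\Delta=\operatorname{div}\nabla$ refer to $h$. We write $\E$ for the mean value with respect to the area of $h$, and $\|F\|^2=\E|F|^2$. We put $\eta:=\E a-\frac12$. By the Gauss--Bonnet formula,
\begin{equation}\label{AreaEta}
\Area(\Sigma)=(1+2\eta)\,\pi|\chi(\Sigma)| .
\end{equation}

\subsubsection{Tensors}\label{Tensors} Consider any conformal metric on $\Sigma$, locally $e^{2\phi}|dz|^2$, with curvature $K=-4e^{-2\phi}\phi_{z\bar z}$. We represent a tensor $f\,dz^n$ by $s=e^{-n\phi}f$ and say that it has weight $n$. Then $|s|$ is a function on $\Sigma$, weights add under multiplication, and $\bar s$ has weight $-n$. The components of the covariant derivative,
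\begin{equation}\label{DefD}
Ds=2e^{-\phi}(\partial_z-n\phi_z)s,\qquad \Db s=2e^{-\phi}(\partial_{\bar z}+n\phi_{\bar z})s,
\end{equation}
have weights $n+1$ and $n-1$. They satisfy the Leibniz rule and $\overline{Ds}=\Db\bar s$. For real functions $F,G$, and with respect to the chosen metric, we have $\Db DF=\Delta F$ and $\Real(DF\,\Db G)=\nabla F\cdot\nabla G$.

\subsection{Quadratic differentials} A holomorphic quadratic differential is a tensor $q$ of weight $2$ with $\Db q=0$. The next proposition will be used for both $h$ and $I$. It is proved in Section \ref{LocalQ}.

\begin{proposition}\label{Pointwise}
Fix a conformal metric of curvature $K$, and let all operators refer to it. For a holomorphic quadratic differential $q$, set $q_1=Dq$, $q_2=Dq_1$, $u=|q|^2$ and $w=|q_1|^2$. Then
\begin{gather}
Du=q_1\bar q,\qquad |\nabla u|^2=uw,\qquad \Delta u=w+4Ku,\label{P1}\\
Dw-4K\,Du=q_2\bar q_1,\label{P2}\\
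\Delta w=|q_2|^2+14Kw+16K^2u+8\,\nabla K\cdot\nabla u.\label{P3}
\end{gather}
Moreover, for every polynomial $\Psi$ with $\Psi(0)=0$,
\begin{equation}\label{P4}
\int_\Sigma\Psi'(u)\,w=-4\int_\Sigma K\,\Psi(u).
\end{equation}
\end{proposition}

\subsection{The Gauss equation and the Jacobi operator}\label{SectionGauss}
By the Codazzi equation, the second fundamental form of $\Sigma$ is the real part of a holomorphic quadratic differential $q$, the Hopf differential, and $|q|_I=\kappa$. We set
$$Q:=|q|_h^2=a^2\kappa^2,\qquad m:=\E Q .$$
The curvature of $ah$ is $a^{-1}(-1-\frac12\Delta\log a)$, so the Gauss equation reads
\begin{equation}\label{Gauss}
\tfrac12\Delta\log a=a+\frac Qa-1 .
\end{equation}
At a maximum of $a$ the left side is nonpositive. Hence $0<a\leqslant1$ everywhere. The Dirichlet integral is conformally invariant, so \eqref{StableI} is equivalent to
\begin{equation}\label{Stable}
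\E|\nabla f|^2\geqslant\E(Vf^2),\qquad V:=2\Big(\frac Qa-a\Big)=\Delta\log a+2-4a .
\end{equation}
Since $\E V=-4\eta$, the choice $f=1$ gives $\eta\geqslant0$, which is the lower bound in \eqref{Classical}.

Conversely, let $q$ be a holomorphic quadratic differential on a closed hyperbolic surface $(\Sigma,h)$, and let $a>0$ solve \eqref{Gauss}. By the fundamental theorem of surface theory, some product $\Sigma\times(-\varepsilon,\varepsilon)$ carries a metric of curvature $-1$ in which $\Sigma\times\{0\}$ is minimal with fundamental forms $ah$ and $\Real q$; see \cite{U}.

\subsection{Eigenfunction expansions} Let $\varphi_0=1,\varphi_1,\varphi_2,\dots$ be a real orthonormal basis for $\|\cdot\|$ with $-\Delta\varphi_j=\lambda_j\varphi_j$. We write
\begin{equation}\label{Moments}
Q=\sum_{j\geqslant0}c_j\varphi_j,\qquad M_k:=\sum_{j\geqslant0}\lambda_j^k\,c_j^2 .
\end{equation}
These sums converge because $Q$ is smooth. We have $c_0=m$, and Parseval's formula gives $M_0=\|Q\|^2$, $M_1=\|\nabla Q\|^2$ and $M_2=\|\Delta Q\|^2$.

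\section{Quartic Integrals and Area}

\subsection{Two identities} We apply Proposition \ref{Pointwise} to the metric $h$. Here $K=-1$, $u=Q$ and $w=\Delta Q+4Q$. By \eqref{P1} and by \eqref{P4} with $\Psi(u)=u^2$,
\begin{equation}\label{Rule1}
\|\nabla Q\|^2=\E(Qw)=2\|Q\|^2 .
\end{equation}
Next we group the four factors of $\E(q_2\bar q_2q_1\bar q_1)$ in two ways. Written as $\E|q_2\bar q_1|^2$, it equals $\|\nabla(w+4Q)\|^2$ by \eqref{P2}. Written as $\E(|q_2|^2w)$, it equals $\E\big((\Delta w+14w-16Q)w\big)$ by \eqref{P3}. Therefore
\begin{equation}\label{Rule2}
\|\nabla(w+4Q)\|^2+\|\nabla w\|^2-14\|w\|^2+16\,\E(Qw)=0 .
\end{equation}

\subsection{Passing to the spectrum} These identities show that $Q$ is far from constant and that its variation does not occur only at high frequencies. The argument is the one behind the first eigenvalue bounds of \cite{KMP,Bon}.

\begin{proposition}\label{Spectral}
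For every holomorphic quadratic differential on a closed hyperbolic surface,
$$\|\nabla Q\|=\sqrt2\,\|Q\|,\qquad \|\Delta Q\|\leqslant4\sqrt2\,\|Q\|,\qquad \|Q\|^2\geqslant\tfrac87\,m^2 .$$
\end{proposition}

\begin{proof}
We may assume that $q\neq0$. By \eqref{Rule1}, $M_1=2M_0>0$, which is the first assertion. The coefficients of $w$ in the basis $(\varphi_j)$ are $(4-\lambda_j)c_j$, and
$$\lambda(8-\lambda)^2+\lambda(4-\lambda)^2-14(4-\lambda)^2+16(4-\lambda)=2(\lambda^3-19\lambda^2+88\lambda-80).$$
Thus \eqref{Rule2} becomes
$$M_3=19M_2-88M_1+80M_0=19M_2-48M_1 .$$
The Cauchy--Schwarz inequality gives $M_2^2\leqslant M_1M_3$. Hence $x=M_2/M_1$ satisfies $(x-3)(x-16)\leqslant0$, and $M_2\leqslant16M_1=32M_0$. This is the second assertion. Applying Cauchy--Schwarz to the terms with $j\geqslant1$, we find
$$M_1^2\leqslant(M_0-m^2)M_2\leqslant16(M_0-m^2)M_1 .$$
So $2M_0\leqslant16(M_0-m^2)$, which is the third.
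\end{proof}

\subsection{The conformal factor must oscillate} Multiplying \eqref{Gauss} by $a$ and using $a\Delta\log a=\Delta a-|\nabla a|^2/a$, we obtain
\begin{equation}\label{GaussLinear}
Q=\frac14+\frac12\Delta a-R,\qquad R:=\Big(a-\frac12\Big)^2+\frac{|\nabla a|^2}{2a}\geqslant0 .
\end{equation}
In particular $m=\frac14-\E R\leqslant\frac14$. The next estimate does not require stability.

\begin{proposition}\label{Oscillation}
If $a=a_1+a_2$ with $a_1,a_2\in C^1(\Sigma)$, then
$$1-32\,\E R\leqslant8\sqrt7\,\big(\|\nabla a_1\|+4\|a_2\|\big).$$
\end{proposition}

\begin{proof}
If $q=0$, then $\E R=\frac14$ and there is nothing to prove. Otherwise we multiply \eqref{GaussLinear} by $Q$, average, and discard the nonpositive term $-\E(QR)$. By Proposition \ref{Spectral},
$$\|Q\|^2-\frac m4\leqslant-\frac12\E(\nabla a_1\cdot\nabla Q)+\frac12\E(a_2\Delta Q)\leqslant\frac{\|Q\|}{\sqrt2}\big(\|\nabla a_1\|+4\|a_2\|\big).$$
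The function $x\mapsto x-m/(4x)$ is increasing for $x>0$, and $\|Q\|\geqslant m\sqrt{8/7}$. Therefore
$$\|\nabla a_1\|+4\|a_2\|\geqslant\sqrt2\,\Big(\|Q\|-\frac{m}{4\|Q\|}\Big)\geqslant\frac{4m}{\sqrt7}-\frac{\sqrt7}{8}=\frac{32m-7}{8\sqrt7}.$$
Finally $32m-7=1-32\,\E R$.
\end{proof}

\subsection{The cost of oscillation} We now test stability with a power of the solution, as Crandall and Rabinowitz \cite{CR} did for equations with exponential nonlinearity. Set
$$\eta_1:=\E\,\frac{|\nabla a|^2}{16a^4},\qquad \eta_2:=\E\,U(a),\qquad U(a):=\frac{(2a-1)^2(2a+1)}{8a^2}.$$

\begin{proposition}\label{Cost}
If $\Sigma$ is stable, then
$$\eta_1+\eta_2\leqslant\eta,\qquad \E R\leqslant8\eta,\qquad \E\log a\geqslant-\log2 .$$
\end{proposition}

\begin{proof}
Take $f=1/a$ in \eqref{Stable}. Integration by parts gives $\E(a^{-2}\Delta\log a)=2\,\E(a^{-4}|\nabla a|^2)$, and so
\begin{equation}\label{TestA}
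\E\,\frac{|\nabla a|^2}{a^4}\leqslant2\,\E\,\frac{2a-1}{a^2}.
\end{equation}
Since $(2a-1)/a^2=8(a-\frac12)-8U(a)$, this is the first inequality. As $a\leqslant1$, we have
$$\frac{|\nabla a|^2}{2a}\leqslant8\cdot\frac{|\nabla a|^2}{16a^4},\qquad\Big(a-\frac12\Big)^2=\frac{2a^2}{2a+1}\,U(a)\leqslant U(a),$$
and the second follows. Lastly, the right side of \eqref{TestA} is nonnegative, so $(\E a^{-1})^2\leqslant\E a^{-2}\leqslant2\,\E a^{-1}$. Thus $\E a^{-1}\leqslant2$, and Jensen's inequality gives the third.
\end{proof}

\subsection{An area bound} The weight $a^{-4}$ in $\eta_1$ is weakest where $a$ is close to $1$. In that range we use $\eta_2$ as well, by choosing
$$a_2:=\frac{\max(a-\frac35,0)^2}{a},\qquad a_1:=a-a_2 .$$
These functions are $C^1$, and $\nabla a_1=\min\big(1,\frac{9}{25a^2}\big)\nabla a$. Hence
$$\|\nabla a_1\|^2\leqslant16\Big(\frac{9}{25}\Big)^2\eta_1=\frac{1296}{625}\,\eta_1 .$$
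For $\frac35\leqslant a\leqslant1$ we have
$$\frac{a_2^2}{U(a)}=8\,\Big(\frac{a-\frac35}{2a-1}\Big)^2\,\frac{(a-\frac35)^2}{2a+1}.$$
Both fractions increase with $a$, so this is at most its value $\frac{128}{1875}$ at $a=1$. Thus $16\|a_2\|^2\leqslant\frac{2048}{1875}\eta_2$. If $\Sigma$ is stable, Cauchy--Schwarz and Proposition \ref{Cost} give
$$\big(\|\nabla a_1\|+4\|a_2\|\big)^2\leqslant\Big(\frac{1296}{625}+\frac{2048}{1875}\Big)(\eta_1+\eta_2)\leqslant\frac{16}{5}\,\eta .$$
Inserting this and $\E R\leqslant8\eta$ in Proposition \ref{Oscillation}, we arrive at
$$1-256\,\eta\leqslant32\sqrt{7\eta/5}.$$
For $\eta\leqslant1/2000$, the left side is at least $0.872$ and the right side is less than $0.85$. Therefore $\eta>1/2000$. In view of \eqref{AreaEta}, we have proved our main result.

\begin{theorem}\label{Main}
Let $\Sigma$ be a closed two-sided stable minimal surface immersed in a $3$-manifold of constant curvature $-1$. Then
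$$\Area(\Sigma)>1.001\,\pi\,|\chi(\Sigma)| .$$
\end{theorem}

For a class $\xi\in H^1(M;\mathbb{R})$, let $\|\xi\|_{\mathrm{Th}}$ be its Thurston norm and $\|\xi\|_{L^2}$ the $L^2$-norm of its harmonic representative. The following inequality appears in \cite{BD} with $\pi$ in place of $1.001\pi$, and we follow the deduction given there.

\begin{corollary}\label{Norms}
Let $M$ be a closed oriented hyperbolic $3$-manifold. For all $\xi\in H^1(M;\mathbb{R})$,
$$\|\xi\|_{L^2}\geqslant\frac{1.001\,\pi}{\sqrt{\vol(M)}}\,\|\xi\|_{\mathrm{Th}} .$$
\end{corollary}

\begin{proof}
By homogeneity and continuity we may assume that $\xi$ is integral and nonzero. The dual homology class contains an integral current of least mass. By the regularity theory in \cite{Fed}, it has the form $\sum n_i\Sigma_i$, where the $n_i$ are positive integers and the $\Sigma_i$ are disjoint closed oriented embedded minimal surfaces. Each $\Sigma_i$ is two-sided and stable. Taking parallel copies shows that $\|\xi\|_{\mathrm{Th}}\leqslant\sum n_i|\chi(\Sigma_i)|$. By Theorem \ref{Main}, every surface dual to $\xi$ thus has area at least $1.001\pi\|\xi\|_{\mathrm{Th}}$.

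The harmonic representative $\omega$ of $\xi$ is the differential of a map $M\to\mathbb{R}/\mathbb{Z}$, whose regular fibres are dual to $\xi$. The coarea formula gives
\[1.001\pi\|\xi\|_{\mathrm{Th}}\leqslant\int_M|\omega|\leqslant\sqrt{\vol(M)}\,\|\xi\|_{L^2}.\qedhere\]
\end{proof}

\subsection{A nearly extremal surface} Let $\Gamma\subset\mathrm{PSL}_2(\mathbb{R})$ be the $(2,3,9)$ triangle group. We need the following facts, which are proved in Section \ref{LocalOrbifold}.

\begin{proposition}\label{Orbifold}
There are a torsion-free normal subgroup $\Gamma_0$ of finite index in $\Gamma$ and a holomorphic quadratic differential $q_0\neq0$ on $\Sigma=\Gamma_0\backslash\Hbb$ such that $|q_0|_h^2$ is $\Gamma$-invariant. Every smooth real $\Gamma$-invariant function $F$ on $\Sigma$ satisfies
\begin{equation}\label{Poincare}
\|F-\E F\|^2\leqslant\frac{\|\nabla F\|^2}{11},\qquad\|F-\E F\|\leqslant\frac{\|\Delta F\|}{11},\qquad\sup|F-\E F|\leqslant\frac{\|\Delta F\|}{4}.
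\end{equation}
\end{proposition}

We follow the stable solutions of the Gauss equation along the ray through $q_0$ until they degenerate. This continuation is due to Uhlenbeck \cite{U}; see also \cite{HL}. Our task is to estimate the area at its endpoint.

\begin{theorem}\label{Example}
There is a closed two-sided stable minimal surface $\Sigma$, in an incomplete $3$-manifold of constant curvature $-1$, with $\Area(\Sigma)<1.03\,\pi|\chi(\Sigma)|$.
\end{theorem}

\begin{proof}
We consider $\Gamma$-invariant solutions of \eqref{Gauss} with $Q=t|q_0|_h^2$, $t\geqslant0$, and write $v=\log a$. By \eqref{Rule1} and \eqref{Poincare}, $11\|Q-m\|^2\leqslant2\|Q\|^2=2\|Q-m\|^2+2m^2$. When a solution exists we have $m\leqslant\frac14$, and hence $\|Q-m\|\leqslant\sqrt2/12$.

\emph{An a priori estimate.} Suppose that the solution satisfies \eqref{Stable} and that $a\geqslant\frac5{12}$. Then $\|(Q-m)/a\|\leqslant\sqrt2/5$. On the range $\frac5{12}\leqslant a\leqslant1$, the functions $a+m/a$ and $m/a-a$ are Lipschitz in the variable $v$, with constants $1$ and $\frac54$ respectively. Recall that $\|\Phi(v)-\E\Phi(v)\|\leqslant L\|v-\E v\|$ when $\Phi$ is $L$-Lipschitz. Now
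$$\Delta v=2\,\frac{Q-m}{a}+2\Big(a+\frac ma\Big)-2$$
has mean zero, so \eqref{Poincare} gives $\|\Delta v\|\leqslant\frac{2\sqrt2}{5}+\frac2{11}\|\Delta v\|$. Thus $\|\Delta v\|<0.7$. By \eqref{Poincare} and Proposition \ref{Cost},
\begin{equation}\label{Improved}
a\geqslant\tfrac12e^{-0.175}>\tfrac5{12}.
\end{equation}
In the same way, $V=2(Q-m)/a+2(m/a-a)$ shows that $V_0:=V-\E V=V+4\eta$ satisfies
\begin{equation}\label{V0}
\|V_0\|\leqslant\frac{2\sqrt2}{5}+\frac52\cdot\frac{0.7}{11}<0.73 .
\end{equation}

\emph{Continuation.} The linearization in $v$ of $\Delta v-2(e^v+Qe^{-v}-1)$ is $\Delta+V$. For $t=0$ we have the solution $a=1$, with $V=-2$. The implicit function theorem, applied to $\Gamma$-invariant functions, gives a maximal continuous path of solutions, defined for $0\leqslant t<T$, along which $-\Delta-V$ is positive definite. Since $m\leqslant\frac14$, $T$ is finite. By \eqref{Improved} and continuity, $\frac5{12}<a\leqslant1$ along the whole path. Elliptic estimates then give a smooth subsequential limit as $t\to T$. It is a solution satisfying \eqref{Stable} and \eqref{V0}. The lowest eigenvalue of $-\Delta-V$ at this solution is zero, since otherwise the implicit function theorem would extend the path.

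\emph{The endpoint.} Let $J>0$ solve $\Delta J+VJ=0$ with $\E J=1$. It is unique, hence $\Gamma$-invariant. We have $(-\Delta+4\eta)J=V_0J$ with $\eta\geqslant0$. Therefore
$$\|\Delta J\|\leqslant\|V_0J\|\leqslant0.73\Big(1+\frac{\|\Delta J\|}{4}\Big),$$
and so $\|\Delta J\|<0.9$. Averaging the equation for $J$, we obtain
$$4\eta=\E\big(V_0(J-1)\big)\leqslant0.73\cdot\frac{0.9}{11}<0.06 .$$
Thus $1+2\eta<1.03$. The theorem follows from \eqref{AreaEta} and the last paragraph of Section \ref{SectionGauss}, applied to $q=\sqrt T\,q_0$.
\end{proof}

\subsection{A note on small principal curvatures} When $\kappa\leqslant1$, one gains more by working in the induced metric. The method is to integrate a Bochner formula for the derivative of the second fundamental form, as Peng and Terng \cite{PT} did for hypersurfaces of spheres.

\begin{theorem}\label{Small}
Let $\Sigma$ be a closed two-sided minimal surface immersed in a $3$-manifold of constant curvature $-1$, with principal curvatures in $[-1,1]$. Then $\Area(\Sigma)>\frac{13}{12}\pi|\chi(\Sigma)|$.
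\end{theorem}

\begin{proof}
In this proof all operators and integrals refer to $I$. We apply Proposition \ref{Pointwise} with $u=\kappa^2\leqslant1$ and $K=-1-u$, so that $\nabla K\cdot\nabla u=-uw$. Integrating \eqref{P3} gives
$$\int|q_2|^2=\int\big((14+22u)w-16u(1+u)^2\big).$$
By \eqref{P1} and \eqref{P2},
$$\Real\int q_2\,\bar q_1^{\,2}q=\int(\nabla w\cdot\nabla u-4Kuw)=\int\big(-w^2+8u(1+u)w\big).$$
The tensors $q_2$ and $q_1^2\bar q$ both have weight $4$, and we deduce that
$$0\leqslant\int|q_2+2q_1^2\bar q|^2=\int\big((14+54u+32u^2)w-16u(1+u)^2-4(1-u)w^2\big).$$
Since $u\leqslant1$ and $w^2\geqslant44w-484$, this yields
$$0\leqslant\int\big(\Psi'(u)w+1936(1-u)-16u(1+u)^2\big),\qquad\Psi(u)=-162u+115u^2+\tfrac{32}{3}u^3 .$$
We apply \eqref{P4}, divide by $4$, and use $u^4\leqslant u^3\leqslant u^2\leqslant u$:
$$0\leqslant\int\Big(484-650u-55u^2+\frac{365}{3}u^3+\frac{32}{3}u^4\Big)\leqslant\int\Big(484-650u+\frac{232}{3}u^2\Big)\leqslant\int\Big(484-\frac{1718}{3}u\Big).$$
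Hence $\int u\leqslant\frac{726}{859}\Area(\Sigma)<\frac{11}{13}\Area(\Sigma)$. By the Gauss--Bonnet formula, $2\pi|\chi(\Sigma)|=\int(1+u)<\frac{24}{13}\Area(\Sigma)$.
\end{proof}

\section{Local Computations}

\subsection{Derivatives of a quadratic differential}\label{LocalQ} We prove Proposition \ref{Pointwise}. On tensors of weight $n$, \eqref{DefD} gives
$$\Db D=4e^{-2\phi}(\partial_{\bar z}+n\phi_{\bar z})(\partial_z-n\phi_z),\qquad D\Db=4e^{-2\phi}(\partial_z-n\phi_z)(\partial_{\bar z}+n\phi_{\bar z}).$$
Hence $\Db D-D\Db=-8ne^{-2\phi}\phi_{z\bar z}=2nK$. Since $\Db q=0$, and $q$ and $q_1$ have weights $2$ and $3$,
$$\Db q_1=4Kq,\qquad\Db q_2=D(4Kq)+6Kq_1=4(DK)q+10Kq_1 .$$
As $D\bar q=0$, we get $Du=q_1\bar q$ and $\Delta u=\Db(q_1\bar q)=4Ku+w$. This proves \eqref{P1}. Next $D\bar q_1=4K\bar q$, so $Dw=q_2\bar q_1+4K\,Du$, which is \eqref{P2}. Applying $\Db$, we find
$$\Delta w=|q_2|^2+4\,DK\,\Db u+10Kw+4\,\Db K\,Du+4K(w+4Ku),$$
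which is \eqref{P3}. Finally, for an integer $k\geqslant1$, \eqref{P1} gives $\Delta(u^k)=k^2u^{k-1}w+4kKu^k$. Integrating proves \eqref{P4} for $\Psi(u)=u^k$, and the general case follows by linearity.

\subsection{The $(2,3,9)$ orbifold}\label{LocalOrbifold} We prove Proposition \ref{Orbifold}. The quotient $S=\Gamma\backslash\Hbb$ is a sphere of area $\pi/9$ with cone points of orders $2$, $3$ and $9$. The mean of a $\Gamma$-invariant function may be computed on $S$. For a smooth domain in $S$ whose boundary avoids the cone points, let $s$ and $\ell$ denote its area and its perimeter, both divided by $\pi/9$. We claim that
\begin{equation}\label{Iso}
\ell^2\geqslant4\min(s,1-s).
\end{equation}
Each boundary curve bounds a disc containing at most one cone point, say of order $n\leqslant9$. Its $n$-fold branched cover is a smooth disc of curvature $-1$. It therefore satisfies $\text{length}^2\geqslant4\pi\cdot\text{area}$, as does every disc of nonpositive curvature (see \cite{Ban}). So each of these discs satisfies $\ell_i^2\geqslant4s_i$. The domain or its complement is their symmetric difference. Hence $\min(s,1-s)\leqslant\sum s_i\leqslant\frac14(\sum\ell_i)^2$, which is \eqref{Iso}.

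We now use the standard rearrangement argument \cite{Ban}. Subtract a median from $F$, let $f$ be the positive or the negative part of the result, and let $f^*$ be the decreasing rearrangement of $f$ on $[0,1]$. Then $f^*$ vanishes on $[\frac12,1]$. The coarea formula and \eqref{Iso} give
$$\|\nabla f\|^2\geqslant\int_0^{1/2}4s\,\big((f^*)'(s)\big)^2ds\geqslant2j_0^2\int_0^{1/2}f^*(s)^2ds\geqslant11\|f\|^2 .$$
Here $j_0=2.404\ldots$ is the first zero of the Bessel function $J_0$. The middle inequality is, after the substitution $s=\rho^2$, the Dirichlet eigenvalue bound for the Euclidean disc of radius $1/\sqrt2$. Adding the two parts proves the first inequality of \eqref{Poincare}, since the mean is the constant closest to $F$ in $L^2$. The second follows from $\|\nabla F\|^2\leqslant\|F-\E F\|\,\|\Delta F\|$.

For $x\in S$, let $G_x$ be the Green function, normalized by $\E G_x=0$ and $F(x)-\E F=-\E(G_x\Delta F)$. Let $s(\tau)$ and $\ell(\tau)$ be the normalized area and perimeter of $\{G_x>\tau\}$. For regular values $\tau$, the normalized flux of $\nabla G_x$ through the boundary has absolute value $1-s$. The coarea formula, Cauchy--Schwarz and \eqref{Iso} give, for almost every $\tau>\min G_x$,
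$$-s'(\tau)\geqslant\frac{\ell^2}{1-s}\geqslant4s .$$
Away from $x$ we have $\Delta G_x=1$, so the level sets of $G_x$ have measure zero and $\sigma=s\circ G_x$ is uniformly distributed on $[0,1]$. The differential inequality gives $|G_x(y)-G_x(y')|\leqslant\frac14|\log\sigma(y)-\log\sigma(y')|$. The logarithm of a uniform variable has variance $1$, so $\|G_x\|\leqslant\frac14$. This proves the third inequality of \eqref{Poincare}.

It remains to construct $q_0$. Let $x$ be the cone point of order $9$, and let $P$ be its preimage in $\Hbb$. The lift of $G_x$ satisfies $\Delta G_x=1-\pi\sum_{p\in P}\delta_p$ as a distribution on $\Hbb$. Since $\Delta\log\operatorname{Im}z=-1$, the function $-4G_x-4\log\operatorname{Im}z$ is harmonic outside $P$ and has the singularity $\log|z-p|^2$ at each $p\in P$. It therefore equals $\log|f|^2$ for a holomorphic function $f$ on $\Hbb$. The differential $q_0=f\,dz^2$ has $|q_0|_h^2=e^{-4G_x}$, which is $\Gamma$-invariant, so $\Gamma$ acts on $q_0$ through a character. This character has finite order, because $\Gamma$ is generated by two elements of finite order. By Selberg's lemma, its kernel contains a torsion-free normal subgroup $\Gamma_0$ of finite index in $\Gamma$. This completes the proof.

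\end{document}
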